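\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\X}{\mathfrak X}
\newcommand{\cK}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Smooth nondegeneracy of the Lie algebra $\aff(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $C^\infty$ Poisson structure can be linearized by a $C^\infty$ change of coordinates near any zero whose isotropy Lie algebra is $\aff(n,\R)$. The same holds, in the smooth, analytic and formal categories, for all finite products of real and complex affine algebras, and for a second family which contains $\gl(n)\ltimes S^m\R^n$ for $n\geq2$, $m\geq5$.

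\medskip
\centerline{\bf Non-dégénérescence lisse de l'algèbre de Lie $\aff(n)$}
\smallskip
\noindent{\bf Résumé.} Une structure de Poisson $C^\infty$ est $C^\infty$-linéarisable au voisinage de tout zéro d'algèbre d'isotropie $\aff(n,\R)$. Ce résultat s'étend, dans les catégories lisse, analytique et formelle, aux produits finis d'algèbres affines réelles et complexes, ainsi qu'à une seconde famille contenant $\gl(n)\ltimes S^m\R^n$ pour $n\geq2$, $m\geq5$.
\end{abstract}

\section{Introduction}

The linear part $\Pi^{(1)}$ of a Poisson structure $\Pi$ at a zero is the linear Poisson structure of a Lie algebra $\g$. In the terminology of A. Weinstein \cite{We83}, $\g$ is smoothly (resp. analytically, formally) nondegenerate when this linear part determines the smooth (resp. analytic, formal) germ of $\Pi$ up to isomorphism. Nondegenerate algebras of small dimension were studied in \cite{Ar,Du,Mo}, and products of copies of $\aff(1)$ in \cite{DM}. Semisimple algebras are formally and analytically nondegenerate \cite{We83,Co84}. Their smooth behavior depends on the real form: the compact ones \cite{Co85} and $\mathfrak{sl}(2,\C)$ \cite{MZ} are smoothly nondegenerate, whereas $\mathfrak{sl}(2,\R)$ and those of real rank at least two are not \cite{We83,We87}.

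Using the analytic Levi decomposition \cite{Zu}, Dufour and Zung \cite{DZ} proved the formal and analytic nondegeneracy of $\aff(n,\K)=\gl(n,\K)\ltimes\K^n$, for $\K=\R$ or $\C$. Their proof begins by linearizing the brackets of the Levi factor. This step is not available in the smooth category, where $\mathfrak{sl}(n,\R)$ is degenerate, and to our knowledge the smooth case has remained open for every $n\geq2$. We settle it here.

\begin{theorem}\label{thm:aff}
For every $n$, the Lie algebra $\aff(n,\R)$ is smoothly nondegenerate. More generally, every real Lie algebra
\[
\aff(n_1,\K_1)\times\dots\times\aff(n_q,\K_q),\qquad \K_i\in\{\R,\C\},
\]
is smoothly, analytically and formally nondegenerate. When all the $\K_i$ are $\C$, this product is also analytically and formally nondegenerate as a complex Lie algebra.
\end{theorem}

Thus a Lie algebra can be smoothly nondegenerate even though its Levi factor is simple of arbitrarily large real rank. The algebras of Theorem \ref{thm:aff} are Frobenius, i.e. they have an open coadjoint orbit. Our second result gives infinitely many examples without this property.

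\begin{theorem}\label{thm:lV}
Let $V$ be a finite-dimensional $\K$-vector space, let $\fl\subset\gl(V)$ be a Lie subalgebra containing $\Id$, and put $\g=\fl\ltimes V$. Assume that the set $\Sigma$ of points of $V^*_\C$ with nonzero stabilizer in $\fl_\C$ has codimension at least $3$. Then the following hold in the formal and analytic categories, and also in the smooth category if $\K=\R$.
\begin{enumerate}
\item[(a)] A Poisson structure whose linear part corresponds to $\g$ and whose quadratic part vanishes is linearizable.
\item[(b)] If $V$ is a semisimple $\fl$-module and $\mathrm{Hom}_{\fl}(\Lambda^2V,S^2V)=0$, then $\g$ is nondegenerate.
\end{enumerate}
In particular, $\gl(n,\K)\ltimes S^m\K^n$ is nondegenerate in these categories for $n=2$, $m\geq5$ and for $n\geq3$, $m\geq4$.
\end{theorem}

The main step towards Theorem \ref{thm:aff} is algebraic: on the Poisson complex of $\Pi^{(1)}$, the Euler operator is homotopic to zero by means of a \emph{differential} operator. A radial integration then solves the cohomological equation with a fixed loss of derivatives. The study of the Poisson complex through $\mathcal D$-modules, with the modular vector field in a central role, is due to Pym and Schedler \cite{PS}. Matviichuk, Pym and Schedler \cite{MPS} applied it, in the holomorphic setting, to Hilbert schemes which have $\aff(n,\C)^*$ among their local models. Our Section 2 owes its point of view to these papers, though it does not use their results. We also mention the preprint \cite{Al}, which announces formal nondegeneracy for a class of ``affinelike'' algebras and may overlap with the formal part of our statements.

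In Section 2 we construct the differential homotopy. In Section 3 we deduce Theorem \ref{thm:aff} from it by an iteration of the kind used by Conn. Section 4 contains the proof of Theorem \ref{thm:lV}.

\section{Homotopy operators for $\aff(n)$}

Let $z_1,\dots,z_N$ be a basis of a Lie algebra $\g$, viewed as coordinates on $\g^*$, and let $\partial_a=\partial/\partial z_a$. Let $A$ be the algebra of differential operators on $\g^*$ with polynomial coefficients. It contains the vector fields
\[
X_\xi=\sum_b[\xi,z_b]\,\partial_b\quad(\xi\in\g),\qquad E=\sum_bz_b\partial_b .
\]
A left $A$-module $M$ is a $\g$-module through $\xi\mapsto X_\xi$. We write $C^\bullet(M)=\Lambda^\bullet\g^*\otimes M$ for its Chevalley--Eilenberg complex, and $d$ for the differential. Since $[E,X_\xi]=0$, the action of $E$ on the factor $M$ commutes with $d$. When $M$ is a space of functions, $C^\bullet(M)$ is the complex of multivector fields, and $d=[\Pi^{(1)},\cdot\,]$ with a suitable sign convention for the Schouten bracket. In that case $E$ acts on the coefficients of multivector fields.

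For $\mu\in\g^*$, the isotropy algebra $\g_\mu$ is the kernel of the form $B_\mu(\xi,\eta)=\mu([\xi,\eta])$. In the next two lemmas, $\g$ is a finite product of complex algebras $\aff(n_i,\C)$. The first one rests on the classical reduction from $\aff(n)$ to $\aff(n-1)$, see \cite{Ra}.

\begin{lemma}\label{lem:isotropy}
There is a $\mu$ with $\g_\mu=0$. Whenever $\g_\mu\neq0$, there is an $e\in\g_\mu$ such that the eigenvalues of $\ad e$ on $\g_\mu$ lie in $\{0,1\}$ and are not all zero.
\end{lemma}

{\sl Proof.} It is enough to treat one factor $\g=\gl(V)\ltimes V$. We use induction on $n=\dim V$, the case $n=0$ being trivial. Put $y=\mu|_V$. If $y=0$, then $\g_\mu$ contains $V$ and $\Id$, and we take $e=\Id$.

Suppose that $y\neq0$. The subalgebra $\g'=\{a\in\gl(V):y\circ a=0\}$ is isomorphic to $\aff(n-1,\C)$. The orthogonal of $V$ for $B_\mu$ is $V^\perp=\g'\ltimes V$, and $V\cap\g_\mu=0$. Hence the kernel of $B_\mu$ restricted to $V^\perp$ is $V^\perp\cap(V+\g_\mu)=V\oplus\g_\mu$. The form induced on $V^\perp/V=\g'$ is $B_{\mu'}$, where $\mu'=\mu|_{\g'}$. So the projection to $\gl(V)$ gives a Lie algebra isomorphism $\g_\mu\cong\g'_{\mu'}$. As $\mu'$ can be arbitrary, both assertions follow by induction. $\square$

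\medskip
Let $\mathfrak m_\mu\subset\C[z]$ be the ideal of the point $\mu$, and put $\Delta_\mu=A/A\mathfrak m_\mu$.

\begin{lemma}\label{lem:delta}
If $\g_\mu\neq0$, the complex $C^\bullet(\Delta_\mu)$ is exact in all degrees.
\end{lemma}

{\sl Proof.} Identify $\Delta_\mu$ with $\C[\partial]=S\g^*$. Expanding the coefficients of $X_\xi$ at $\mu$ and moving the factors $z_b-\mu_b$ to the right, we find that $X_\xi$ acts on $S\g^*$ by
\[
B_\mu(\xi,\cdot)+\ad^*_\xi-\tr(\ad\xi).
\]
Here the first term is multiplication by an element of $\g^*$, and the second is the coadjoint action, extended as a derivation.

The spaces $F_p=\bigoplus_j\Lambda^j\g^*\otimes S^{\leq p+j}\g^*$ are finite-dimensional subcomplexes. They exhaust $C^\bullet(\Delta_\mu)$, and they vanish for $p<-N$. The differential of the associated graded complex is multiplication by the tensor $B_\mu\in\Lambda^1\g^*\otimes S^1\g^*$. This tensor is a nondegenerate element of $U\otimes U$, where $U=(\g/\g_\mu)^*\subset\g^*$. The graded complex is therefore the Koszul complex of a basis of $U$ in $S\g^*$, tensored with an exterior algebra. Its cohomology is canonically
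\begin{equation}\label{eq:koszul}
\Lambda^{\rm top}U\otimes\Lambda\g_\mu^*\otimes S\g_\mu^* .
\end{equation}

Take $e$ as in Lemma \ref{lem:isotropy}, and let $\iota_e$ be the contraction with $e$. Since $B_\mu(e,\cdot)=0$, the operator $L_e=d\iota_e+\iota_ed$ equals $\ad^*_e-\tr(\ad e)$ on $\Lambda\g^*\otimes S\g^*$, and it preserves each $F_p$. The action of $e$ on $\g/\g_\mu$ preserves a symplectic form, so it has trace zero. Consequently $\ad_e^*$ vanishes on $\Lambda^{\rm top}U$, and $\tr(\ad e)=\tr(\ad e|_{\g_\mu})\geq1$. All the eigenvalues of $L_e$ on (\ref{eq:koszul}) are thus at most $-1$. By the five lemma, $L_e$ is invertible on the cohomology of each $F_p$, hence on that of their union. But $L_e$ is homotopic to zero, so this cohomology vanishes. $\square$

\begin{lemma}\label{lem:homotopy}
Let $\g$ be one of the real or complex algebras of Theorem \ref{thm:aff}. There are differential operators $h$ with polynomial coefficients, taking $j$-vector fields to $(j-1)$-vector fields and commuting with $E$, such that
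\begin{equation}\label{eq:Eh}
dh+hd=E .
\end{equation}
\end{lemma}

{\sl Proof.} We first take $\g=\prod\aff(n_i,\Q)$ and work over $\Q$. Put $R=\Q[z]$ and $f=\det([z_a,z_b])\in R$. By Lemma \ref{lem:isotropy}, $f\neq0$. The complex $C=C^\bullet(A)$ is a complex of free \emph{right} $A$-modules, hence of free right $R$-modules.

Let $\mathfrak p\subset R$ be a prime ideal containing $f$. Its residue field $\kappa(\mathfrak p)$ embeds in $\C$. An embedding determines a complex point $\mu$ with $f(\mu)=0$, and
\[
C\otimes_R\kappa(\mathfrak p)\otimes_{\kappa(\mathfrak p)}\C=C^\bullet(\Delta_\mu).
\]
By Lemma \ref{lem:delta}, $C\otimes_R\kappa(\mathfrak p)$ is exact.

We claim that $C\otimes_RR/(f)$ is exact. Otherwise, let $I$ be maximal among the ideals containing $f$ for which $C\otimes_R R/I$ is not exact. For $a\notin I$, tensor $C$ with
\[
0\longrightarrow R/(I:a)\stackrel{a}{\longrightarrow}R/I\longrightarrow R/(I,a)\longrightarrow0 .
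\]
The third complex is exact by maximality, so the first is not, and $(I:a)=I$. Thus $I$ is prime, and every $a\notin I$ acts bijectively on $H(C\otimes_R R/I)$. This gives $H(C\otimes_R R/I)=H(C\otimes_R\kappa(I))=0$, a contradiction.

By the claim, right multiplication by $f$ is bijective on $H(C)$. Therefore $C\to C^\bullet(A_f)$ induces an isomorphism in cohomology, where $A_f=A\otimes_RR[1/f]$ is the algebra of differential operators on $\{f\neq0\}$. On this open set the $X_{z_a}$ form a frame, so $C^\bullet(A_f)$ is the de Rham complex of the left module $A_f$. This has two consequences. First, in the frame $(\partial_a)$ it is the Koszul complex of the left multiplications by $\partial_1,\dots,\partial_N$ on $A_f=\Q[\partial]\otimes R[1/f]$, so it has cohomology only in degree $N$. Second, since $E$ commutes with the frame $(X_{z_a})$, its action on the complex is the Lie derivative along $E$. By Cartan's formula, it is zero in cohomology.

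So $C$ is a free resolution of the right $A$-module $H^N(C)$, and left multiplication by $E$ is an endomorphism of this resolution which lifts the zero map. Hence $E=dh+hd$ for some right $A$-linear maps $h:C^j\to C^{j-1}$, that is, for some matrices with entries in $A$. Grade $A$ by $\deg z_a=1$, $\deg\partial_a=-1$. As $d$ and $E$ have degree $0$, we may replace $h$ by its component of degree $0$, which commutes with $E$.

Extension of scalars gives the lemma for complex products. A real algebra of Theorem \ref{thm:aff} has such a product as its complexification, and we take the real part of $h$. $\square$

\section{Linearization for $\aff(n)$}

For $1\leq r\leq2$, let $\|\cdot\|_{p,r}$ be the $C^p$ norm on the closed real ball $B_r$ of radius $r$, and let $|\cdot|_r$ be the sup norm on the complex ball of radius $r$. The constants below do not depend on $r$. We write $\X^j_k$ for the space of $j$-vector fields which are $O(|z|^k)$, in the category under consideration.

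Call an operator \emph{admissible} if it is a finite sum of compositions of operators of two kinds: matrix differential operators with polynomial coefficients, and averages $u\mapsto\int_0^1w(\tau)u(x,\tau y)\,d\tau$, where $w$ is a polynomial and $z=(x,y)$ is a splitting of the coordinates. An admissible operator $H$ acts in all three categories, and for some integer $s\geq0$ it satisfies
\begin{equation}\label{eq:tame}
\|Hu\|_{p,r}\leq C_p\|u\|_{p+s,r},\qquad |Hu|_{r-\rho}\leq C\rho^{-s}|u|_r .
\end{equation}
The second inequality concerns holomorphic $u$, and comes from Cauchy's estimates.

We will need the following examples. Put $\theta=\sum y_i\,\partial/\partial y_i$, and let $P_ju$ be the term of degree $j$ in the Taylor expansion of $u$ with respect to $y$. Taylor's formula reads
\[
u-\sum_{i\leq j}P_iu=\sum_{|\alpha|=j+1}y^\alpha T_\alpha u,\qquad
T_\alpha u=\frac{j+1}{\alpha!}\int_0^1(1-\tau)^j(\partial_y^\alpha u)(x,\tau y)\,d\tau .
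\]
So $P_j$ is admissible, and so is
\[
G_ju=\sum_{i<j}\frac{P_iu}{i-j}+\sum_{|\alpha|=j+1}y^\alpha\int_0^1(T_\alpha u)(x,\tau y)\,d\tau .
\]
These operators do not decrease the order of vanishing at $0$, and
\begin{equation}\label{eq:G}
(\theta-j)G_j=G_j(\theta-j)=\Id-P_j,\qquad P_jG_j=G_jP_j=0 .
\end{equation}
Taking $y=z$, we see that $E-j$ has an admissible inverse on $\X_k^\bullet$ whenever $0\leq j<k$.

The next lemma follows the scheme of Conn \cite{Co84,Co85}. M\u{a}rcu\c{t} and Zeiser \cite{MZ} prove a smooth criterion of the same type for flat perturbations and weighted norms. We give the proof because ordinary $C^p$ norms suffice here.

\begin{lemma}\label{lem:iteration}
Let $\g$ be any Lie algebra and let $k\geq2$. Suppose that there are admissible operators $H:\X^j_k\to\X^{j-1}_k$, $j=2,3$, which do not decrease the order of vanishing at $0$ and satisfy $dH+Hd=\Id$ on $\X^2_k$. Then every formal (resp. analytic, smooth) Poisson structure $\Pi=\Pi^{(1)}+u$ with $u\in\X^2_k$ is formally (resp. analytically, smoothly) linearizable.
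\end{lemma}

{\sl Proof.} Let $X\in\X^1_k$ have flow $\varphi_\tau$, and put $u'=\varphi_1^*\Pi-\Pi^{(1)}\in\X^2_k$. We have $dX=-\mathcal L_X\Pi^{(1)}$, and the Jacobi identity gives $du=-\frac12[u,u]$. Hence, by Taylor's formula in $\tau$,
\begin{equation}\label{eq:step}
u'=-\tfrac12H[u,u]+d(Hu-X)+\int_0^1\varphi_\tau^*\big(\mathcal L_Xu+(1-\tau)\mathcal L_X^2\Pi^{(1)}\big)\,d\tau .
\end{equation}
We iterate this step. We obtain sequences $u_\nu$ and $X_\nu$, with $u_0=u$, and maps $\Phi_\nu=\phi_0\circ\dots\circ\phi_\nu$, where $\phi_\nu$ is the time-1 map of $X_\nu$. These maps are tangent to the identity at $0$, and $\Phi_\nu^*\Pi=\Pi^{(1)}+u_{\nu+1}$.

\smallskip
{\it Formal case.} Take $X=Hu$. If $u$ has order $\ell\geq2$, then $X$ has order at least $\ell$ and $u'$ has order at least $2\ell-1$. So $\Phi_\nu$ converges formally to a linearizing map.

\smallskip
In the other two cases we may replace the coefficients $\Pi(z)$ by $\lambda^{-1}\Pi(\lambda z)$. Indeed, a linearizing map for the new structure, conjugated by the dilation, linearizes $\Pi$. With $\lambda$ small, $u_0$ is defined on the ball of radius $2$ and is as small as we wish in any given norm. We will define $u_\nu$ and $X_\nu$ on the ball of radius $r_\nu=1+2^{-\nu}$.

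\smallskip
{\it Analytic case.} Take $X=Hu$ again; this preserves reality if $\K=\R$. By (\ref{eq:tame}) and Cauchy's estimates, $X$ and its first two derivatives are bounded by $C\rho^{-s-2}|u|_r$ on the ball of radius $r-\rho/2$. If $\rho^{-2s-4}|u|_r$ is small enough, the flow sends the ball of radius $r-\rho$ into that ball for $0\leq\tau\leq1$, and (\ref{eq:step}) gives
\[
|u'|_{r-\rho}\leq C\rho^{-2s-4}|u|_r^2 .
\]
With $\rho=2^{-\nu-1}$, the numbers $\eta_\nu=C\,2^{(2s+4)(\nu+2)}|u_\nu|_{r_\nu}$ satisfy $\eta_{\nu+1}\leq\eta_\nu^2$. For small $\eta_0$, all the steps are therefore defined and the $C^1$ norms of the maps $\phi_\nu-\mathrm{id}$ are summable. So $\Phi_\nu$ converges uniformly on the unit ball to a holomorphic linearizing map.

\smallskip
{\it Smooth case.} We omit the radii from the norms. We use the interpolation inequalities $\|v\|_q\leq C_p\|v\|_0^{1-q/p}\|v\|_p^{q/p}$, and smoothing operators $S_t$, $t\geq1$, with
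\begin{equation}\label{eq:smoothing}
\|S_tv\|_p\leq C_pt^{p-q}\|v\|_q,\qquad\|v-S_tv\|_q\leq C_pt^{q-p}\|v\|_p\qquad(p\geq q);
\end{equation}
see \cite{Ha}. For $v\in\X^1_k$, the Taylor polynomial of degree $k-1$ of $S_tv$ at $0$ is that of $S_tv-v$, so its coefficients are bounded by $C\|S_tv-v\|_k$. After subtracting it, we may assume that $S_t$ preserves $\X^1_k$ and that (\ref{eq:smoothing}) holds there for $p\geq q\geq k$.

We also use the standard estimates for flows \cite[Lemmas 3.10 and 3.11]{Ma}. There is a $\delta>0$ such that, if $1\leq r'<r\leq 2$ and $\|X\|_{1,r}<\delta(r-r')$, then $\varphi_\tau$ maps $B_{r'}$ into $B_r$ for $0\leq\tau\leq1$, and
\begin{equation}\label{eq:flow}
\|\varphi_\tau-\mathrm{id}\|_p\leq C_p\|X\|_p,\qquad
\|\varphi_\tau^*w\|_p\leq C_p\big(\|w\|_p+\|w\|_0\|X\|_{p+1}\big).
\end{equation}

Take $X=S_tHu$ and put $\sigma=k+s+1$. For $p\geq\sigma$, (\ref{eq:tame}) and (\ref{eq:smoothing}) give
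\[
\|X\|_2\leq C\|u\|_\sigma,\qquad\|X\|_{p+1}\leq C_pt^\sigma\|u\|_p,\qquad\|Hu-X\|_1\leq C_pt^{\sigma-p}\|u\|_p .
\]
Assume that $\|u\|_0\leq1$ and $\|X\|_1<\delta(r-r')$. Apply (\ref{eq:flow}) first to $u'=\varphi_1^*u+\int_0^1\varphi_\tau^*\mathcal L_X\Pi^{(1)}d\tau$, and then to (\ref{eq:step}). We get, for $p\geq\sigma$,
\begin{equation}\label{eq:two}
\|u'\|_p\leq C_pt^\sigma\|u\|_p,\qquad\|u'\|_0\leq C\|u\|_\sigma^2+C_pt^{\sigma-p}\|u\|_p .
\end{equation}
At step $\nu$ we use $t=t_\nu$, where $t_0\geq2$ and $t_{\nu+1}=t_\nu^{3/2}$. Since $t_0\cdots t_{\nu-1}\leq t_\nu^2$, the first inequality yields, as long as the iteration is defined,
\begin{equation}\label{eq:high}
\|u_\nu\|_p\leq C_p^\nu\, t_\nu^{2\sigma}\|u_0\|_p\leq C_p'\,t_\nu^{3\sigma}\|u_0\|_p\qquad(p\geq\sigma),
\end{equation}
with $C'_p$ independent of $\nu$ and $t_0$.

Suppose that $\|u_0\|_{16\sigma}\leq\eta t_0^{-\sigma}$. We show by induction that, for $\eta$ small and $t_0$ large, all the steps are defined and
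\begin{equation}\label{eq:low}
\|u_\nu\|_0\leq\eta\,t_\nu^{-\sigma}.
\end{equation}
Interpolation between (\ref{eq:low}) and (\ref{eq:high}) with $p=16\sigma$ gives $\|u_\nu\|_\sigma\leq C\eta t_\nu^{-3\sigma/4}$. For $\eta$ small, independently of $\nu$, this implies $\|X_\nu\|_1<\delta2^{-\nu-1}$, so the next step is defined. By (\ref{eq:two}),
\[
\|u_{\nu+1}\|_0\leq C\eta^2t_\nu^{-3\sigma/2}+C\eta t_\nu^{-12\sigma}\leq C(\eta+t_0^{-1})\,\eta\,t_{\nu+1}^{-\sigma}.
\]
The constant does not depend on $\nu$, $\eta$ or $t_0$. The induction is complete once $C(\eta+t_0^{-1})\leq1$.

Now let $q\geq\sigma$ be arbitrary. Interpolation between (\ref{eq:low}) and (\ref{eq:high}) with $p=8q$ gives $\|u_\nu\|_q=O(t_\nu^{-\sigma/2})$. As $\|X_\nu\|_q\leq C_q\|u_\nu\|_{q+s}$, the numbers $\varepsilon_{\nu,q}=\|\phi_\nu-\mathrm{id}\|_q$ are summable in $\nu$ for every $q$. For large $\nu$, the chain rule gives
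\[
\|\Phi_\nu\|_q\leq(1+C_q\varepsilon_{\nu,q})\|\Phi_{\nu-1}\|_q,\qquad
\|\Phi_\nu-\Phi_{\nu-1}\|_q\leq C_q\varepsilon_{\nu,q}\|\Phi_{\nu-1}\|_{q+1}.
\]
So $\Phi_\nu$ converges in $C^\infty(B_1)$. The limit $\Phi$ is tangent to the identity at $0$, and $\Phi^*\Pi=\Pi^{(1)}$ near $0$. $\square$

\medskip
{\it Proof of Theorem \ref{thm:aff}.} The operators $h$ of Lemma \ref{lem:homotopy} are homogeneous of degree $0$, so they do not decrease the order of vanishing. On $\X^\bullet_1$, the operator $E$ has the admissible inverse $u\mapsto\int_0^1u(\tau z)\,d\tau/\tau$, which commutes with $d$. By (\ref{eq:Eh}), $H=E^{-1}h$ satisfies $dH+Hd=\Id$ there. Lemma \ref{lem:iteration} applies with $k=2$. $\square$

\medskip
{\it Remark.} The homotopy $H$ exists in every degree, and the quotient of the Poisson complex by $\X_1^\bullet$ is $\Lambda^\bullet\g^*$. So for the real algebras of Theorem \ref{thm:aff}, the smooth Poisson cohomology of $\g^*$, or of any ball centered at $0$, is $H^\bullet(\g,\R)$.

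\section{Nondegeneracy of $\gl(n)\ltimes S^m\K^n$}

Let $\g=\fl\ltimes V$ be as in Theorem \ref{thm:lV}. We use coordinates $z=(x,y)$ given by bases $(x_c)$ of $\fl$ and $(y_b)$ of $V$. We begin with the usual reduction to weight zero. For $e=\Id\in\fl$, the operator $L_e=d\iota_e+\iota_ed$ acts as $\theta-j$ on functions with values in $\Lambda^i\fl^*\otimes\Lambda^jV^*$. Let $P$ and $G$ act on these functions as $P_j$ and $G_j$. By (\ref{eq:G}), $P$ is the projection onto the kernel of $L_e$ along its image, while $G$ inverts $L_e$ on the image and vanishes on the kernel. So $P$ and $G$ commute with $d$, and
\begin{equation}\label{eq:P}
\Id-P=d(G\iota_e)+(G\iota_e)d .
\end{equation}

The image of $P$ is a subcomplex $\cK=\bigoplus\cK^{i,j}$. Here $\cK^{i,j}$ consists of the functions of $x$ with values in $\Lambda^i\fl^*\otimes W^j$, and $W^j=\Lambda^jV^*\otimes S^jV$ is the space of $j$-vector fields on $V^*$ with homogeneous coefficients of degree $j$. On $\cK$ we have $d=d'+d''$. The operator $d'$, of bidegree $(1,0)$, is the Chevalley--Eilenberg differential of $\fl$. The operator $d''$, of bidegree $(0,1)$, has constant coefficients in $x$:
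\[
d''=\pm\sum_cY_c\wedge\frac{\partial(\,\cdot\,)}{\partial x_c},\qquad Y_c=\sum_b[x_c,y_b]\frac{\partial}{\partial y_b}\in W^1 .
\]

\begin{lemma}\label{lem:depth}
For $j\leq2$, the cohomology $H^j(W^\bullet\otimes\K[x],d'')$ is concentrated in degree $0$ with respect to $x$.
\end{lemma}

{\sl Proof.} We may assume that $\K=\C$. Fix $\ell>j$, and consider the free $\C[y]$-modules
\[
F^i=\Lambda^iV^*\otimes\C[y]\otimes\C[x]_{\ell-i},\qquad0\leq i\leq\ell,
\]
where the subscript denotes the degree. The formula for $d''$ makes $F^\bullet$ a complex of $\C[y]$-modules. It contains $W^\bullet\otimes\C[x]_{\ell-\bullet}$ as a direct summand over $\C$, so it is enough to prove exactness at $F^j$.

Outside $\Sigma$ the vector fields $Y_c$ are pointwise independent, so they can be completed locally to a frame. In this frame, $d''$ is the polynomial de Rham differential in $x$, with $Y_c$ in place of $dx_c$, tensored with the identity of an exterior algebra. Hence, outside $\Sigma$, the complex is exact at $F^i$ for all $i<\ell$.

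We now use the acyclicity lemma \cite{PSz,BE}: a complex $0\to F^0\to\dots\to F^q$ of finite free modules over a Noetherian ring is exact at $F^0,\dots,F^{q-1}$ as soon as its localizations at all primes of depth less than $q$ are. Take $q=\min(\ell,3)>j$. In $\C[y]$ depth equals height, and primes of height at most $2$ lie outside $\Sigma$. The lemma follows. $\square$

\begin{lemma}\label{lem:b}
Put $\beta=E(E-1)(E-2)$. There are differential operators $h$ in $x$ with polynomial coefficients, lowering the total degree in $\cK$ by one and commuting with $E$, such that $dh+hd=\beta^3$ on $\cK$ in total degree $2$.
\end{lemma}

{\sl Proof.} Let $A_x$ be the algebra of polynomial differential operators in $x$. Let $M_q$ be the free left $A_x$-module of polynomial differential operators from $\bigoplus_{i+j=q}\cK^{i,j}$ to scalar functions of $x$. Composition on the right with $d$ makes $M_\bullet$ a chain complex. Composition on the right with $E$ is an endomorphism of this complex.

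Consider first the differential $d''$ alone, without the factor $\Lambda\fl^*$. The operators with constant coefficients form a complex which is the graded dual of $W^\bullet\otimes\K[x]$, for the pairing $(D,u)\mapsto(Du)(0)$. The algebra $A_x$ is a free right module over $\K[\partial/\partial x]$. By Lemma \ref{lem:depth}, the $d''$-homology in degree $j\leq2$ is therefore generated over $A_x$ by cycles $w\in(W^j)^*$ for which all the $(\partial/\partial x_c)w$ are boundaries. Since
\[
w\circ E=jw+\sum_cx_c\frac{\partial}{\partial x_c}w,
\]
this homology is killed by $E-j$. Filtering $M_\bullet$ by the index $i$, we conclude that $\beta$ kills $H_q(M_\bullet)$ for $q\leq2$.

Let $q\leq2$, and let $\psi$ be an endomorphism of $M_\bullet$ which vanishes in degrees less than $q$. Then $\psi(M_q)$ consists of cycles, so $\beta\psi(M_q)$ consists of boundaries. As $M_q$ is free, $\beta\psi$ is homotopic to an endomorphism which vanishes in degrees at most $q$. Starting from $\psi=\Id$ and applying this for $q=0,1,2$, we find that $\beta^3$ is homotopic to an endomorphism vanishing on $M_2$. The homotopy is $A_x$-linear, so it is given by matrix differential operators $h$. As in Lemma \ref{lem:homotopy}, we keep their homogeneous components which commute with $E$. $\square$

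\medskip
{\it Proof of Theorem \ref{thm:lV}.} (a) On $\X_3^\bullet$ the operator $\beta$ has an admissible inverse, which commutes with $d$. The operator
\[
H=G\iota_e+\beta^{-3}hP
\]
is admissible and does not decrease the order of vanishing. By (\ref{eq:P}) and Lemma \ref{lem:b}, it satisfies $dH+Hd=\Id$ on $\X_3^2$. Apply Lemma \ref{lem:iteration} with $k=3$.

(b) The quadratic part $u$ of $\Pi$ is a cocycle. It suffices to write $u=dX$ with $X$ quadratic, for then the time-1 map of $X$ removes $u$, and (a) applies. By (\ref{eq:P}) we may assume that $u=u^{2,0}+u^{1,1}+u^{0,2}$, where $u^{i,j}\in\cK^{i,j}$ has degree $2-j$ in $x$.

Let $B$ be the $\fl$-submodule $d''(W^1\otimes\K[x]_1)$ of $W^2$. The relation $d'u^{0,2}=-d''u^{1,1}$ shows that the class of $u^{0,2}$ in $W^2/B$ is invariant. The module $W^2=\mathrm{Hom}(\Lambda^2V,S^2V)$ is semisimple because $V$ is, and it has no nonzero invariants. Hence $u^{0,2}\in B$, and after subtracting a coboundary we have $u^{0,2}=0$. Then $d''u^{1,1}=0$, and Lemma \ref{lem:depth} allows us to remove $u^{1,1}$ by the coboundary of an element of $\cK^{1,0}$. Finally $d''u^{2,0}=0$, so $u^{2,0}=0$ by the same lemma.

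It remains to check the hypotheses for $\fl=\gl(n)$ and $V=S^m\K^n$, with $n\geq2$. This module is faithful and irreducible, and the image of $\fl$ contains $\Id$. By Pieri's rule, $V\otimes V=S^2V\oplus\Lambda^2V$ is multiplicity free, so $\mathrm{Hom}_\fl(\Lambda^2V,S^2V)=0$.

To bound $\Sigma$, we show that every nonzero $a\in\gl(n,\C)$ acts on $V^*_\C$ with rank at least $\dim S^{m-1}\C^n$. This is clear for scalar $a$. Any other $a$ is conjugate to a matrix with $a_{1n}\neq0$. Suitable multiples of diagonal conjugates of that matrix tend to the elementary matrix $E_{1n}$, whose rank on $V^*_\C$ is exactly $\dim S^{m-1}\C^n$. The bound follows by semicontinuity.

The stabilizer in $GL(n,\C)$ of a point of $\Sigma$ is an algebraic group of positive dimension. Its Lie algebra thus contains a nonzero matrix which is either nilpotent or diagonalizable with integer eigenvalues. Such matrices form countably many conjugacy classes, each of dimension at most $n^2-n$, and $\Sigma$ is the union of their kernels in $V_\C^*$. Therefore
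\[
\operatorname{codim}\Sigma\geq\binom{n+m-2}{m-1}-n(n-1).
\]
For $n=2$ the right-hand side is $m-2$, which is at least $3$ when $m\geq5$. For $n\geq3$ and $m\geq4$ it is at least $n(n^2-3n+8)/6\geq4$. $\square$

\end{document}
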